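\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{asmp}{Assumption}
\theoremstyle{remark}
\newtheorem{rmk}{Remark}
\newtheorem{exm}{Example}

\newcommand{\rr}{\mathbb{R}}
\newcommand{\ev}{\mathbb{E}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\qq}{\mathbb{Q}}
\newcommand{\WW}{\mathbb{W}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\mX}{\mathcal{X}}
\newcommand{\mY}{\mathcal{Y}}
\newcommand{\mF}{\mathcal{F}}
\newcommand{\mG}{\mathcal{G}}
\newcommand{\mH}{\mathcal{H}}
\newcommand{\mK}{\mathcal{K}}
\newcommand{\mC}{\mathcal{C}}
\newcommand{\mA}{\mathcal{A}}
\newcommand{\mE}{\mathcal{E}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\one}{\mathbf{1}}
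\newcommand{\intw}[1]{\left\langle #1 \right\rangle}
\newcommand{\step}[1]{\medskip\noindent\textbf{Step #1.}}
\newcommand{\ep}{\hfill$\Box$}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{Every intertwining has a Markov coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Diaconis--Fill coupling, diffusion processes, intertwining, Markov selection, wave equations}
\subjclass[2020]{60J25, 60J35, 60J60}

\begin{abstract}
We show that two Markov semigroups with c\`adl\`ag paths on Polish spaces are intertwined if and only if the relation is realized by a Markov coupling. The link is an arbitrary stochastic kernel, and the transition kernels of the coupling may depend on time. The proof rests on a selection theorem for weakly compact families of contractions. For diffusions and links differentiable in quadratic mean, we prove that the coupling of Budway, Pal and Shkolnikov always exists and is the total variation limit of the Diaconis--Fill scheme. This removes all of their hypotheses on the joint process. We also obtain time-homogeneous couplings for densities with singularities. Applications include Markov multilevel Dyson Brownian motions for every $\beta>0$.
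\end{abstract}

\maketitle

\section{Introduction}

Let $(P_t)$ and $(Q_t)$ be semigroups of stochastic kernels on Polish spaces $\mX$ and $\mY$. Our only standing hypothesis is that they belong to Markov processes $X$ and $Y$ with c\`adl\`ag paths. The laws of these processes started from $x$ and $y$ are written $\pp_x$ and $\qq_y$, and likewise for initial distributions.

\begin{defn}
Let $L$ be a stochastic kernel from $\mY$ to $\mX$. We write $Q\intw{L}P$, and call $L$ a link, when $Q_tL=LP_t$ for every $t\ge0$.
\end{defn}

This is an identity between kernels. For Markov chains, Diaconis and Fill \cite{DF} turned it into a statement about paths: $X$ can be run together with an observer $Y$ whose posterior for the current state of $X$ is always given by $L$. The next definition describes such a coupling, following \cite[Definition 2]{BPS}.

\begin{defn}\label{idef}
Let $\nu$ be a probability measure on $\mY$. A c\`adl\`ag process $Z=(Z_1,Z_2)$ in $\mX\times\mY$, with filtration $\mF_t=\sigma(Z(s):s\le t)$, is an \emph{intertwining started from $\nu$} if, for all $s\le t$ and bounded Borel $f$:
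\begin{enumerate}[(i)]
\item $Z_1$ has law $\pp_{\nu L}$ and $Z_2$ has law $\qq_\nu$;
\item $Z$ is a Markov process with respect to $(\mF_t)$;
\item $\ev[f(Z_1(t))\mid\mF_s]=P_{t-s}f(Z_1(s))$;
\item $\ev[f(Z_1(t))\mid Z_2(r),\,r\le t]=Lf(Z_2(t))$.
\end{enumerate}
It is \emph{homogeneous} if there are kernels $R_t$ such that, for all $s,t$, the conditional law of $Z(s+t)$ given $\mF_s$ is $R_t(Z(s),\cdot)$.
\end{defn}

Budway, Pal and Shkolnikov \cite{BPS} ask when such a coupling exists in continuous time. Their main theorem concerns Feller diffusions with generators $\mA^X$, $\mA^Y$, and a link with a strictly positive, differentiable density $\Lambda$ that solves the hyperbolic equation $(\mA^X)^*\Lambda=\mA^Y\Lambda$. With $\rho$ the diffusion matrix of $Y$ and a prime denoting transposition, they consider
\begin{equation}\label{Zgen}
\mA^Z=\mA^X+\mA^Y+(\nabla_y\log\Lambda)'\rho\,\nabla_y .
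\end{equation}
They \emph{assume} that $\mA^Z$ generates a Feller diffusion, with a core of smooth compactly supported functions, and they conclude that this diffusion is an intertwining. Singular links are thus excluded. The hypotheses on $Z$ are also hard to check, and the corresponding conditions are left unverified in \cite{BPS} for the Whittaker and Warren processes.

Our first theorem needs none of these hypotheses.

\begin{thm}\label{main1}
The relation $Q\intw{L}P$ holds if and only if, for every $\nu$, there is an intertwining started from $\nu$.
\end{thm}

By (i), the coupling has continuous paths whenever $X$ and $Y$ do. It cannot always be chosen Feller, even for two Brownian motions (Example \ref{exm:feller}). The proof is not constructive, and we do not know whether the coupling can always be chosen homogeneous. The next two theorems give homogeneous couplings in the following setting, where $X$ is still a general Markov process.

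\begin{asmp}\label{asmp1}
\begin{enumerate}[(a)]
\item $\mY$ is a locally compact subset of $\rr^n$ and $Y=Y(0)+M+A$. Here $A$ is a continuous additive functional of finite variation. Under every $\qq_y$, the process $M$ is a continuous local martingale with $\dd\langle M\rangle=\rho(Y)\,\dd t$, where $\rho$ is Borel and locally bounded.
\item $L(y,\dd x)=\Lambda(y,x)\,m(\dd x)$ for a Borel function $\Lambda\ge0$ and a $\sigma$-finite measure $m$. We set $\psi(y)=\sqrt{\Lambda(y,\cdot)}\in L^2(m)$.
\end{enumerate}
\end{asmp}

Part (a) allows degenerate diffusion matrices and oblique reflection. The next condition is a local form of Le Cam's differentiability in quadratic mean \cite{LC}.

\begin{asmp}\label{asmp2}
There is a Borel function $v:\mY\times\mX\to\rr^n$ with the following property. For each compact $K\subset\mX$, the map $\psi:\mY\to L^2(K,m)$ has a $C^1$ extension to a neighborhood of $\mY$, and $\nabla\psi(y)=\frac12\psi(y)v(y,\cdot)$ on $\mY$.
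\end{asmp}

If $m$ is Lebesgue measure, $\Lambda>0$, and $\Lambda$, $\nabla_y\Lambda$ are continuous, this holds with $v=\nabla_y\log\Lambda$. In general $\Lambda$ may vanish, and it need not be continuous in $x$.

Given $\nu$, let $(X,Y)$ be the canonical process under
\[
\WW=\int\nu(\dd y)\,L(y,\dd x)\;\pp_x\otimes\qq_y .
\]
Let $(\mF^Y_t)$ be the filtration of $Y$, and let $\mG_t$ be generated by $\mF^Y_t$ and the whole path of $X$. Write $d_T(\mu,\mu')=\sup_{E\in\mG_T}|\mu(E)-\mu'(E)|$. With $v$ and $\rho$ evaluated along the path, set
\[
I(t)=\int_0^t v'\rho\,v\,\dd s,\qquad
\mE(t)=\exp\Big(\int_0^t v'\,\dd M-\frac12I(t)\Big)\one_{\{I(t)<\infty\}} .
\]
We also need the Diaconis--Fill scheme with mesh $\epsilon=2^{-N}$ and grid $t_k=k\epsilon$. Put $\Lambda_\epsilon(y,x)=\int Q_\epsilon(y,\dd\tilde y)\Lambda(\tilde y,x)$ and
\[
a_k=\frac{\Lambda(Y(t_k),X(t_k))}{\Lambda_\epsilon(Y(t_{k-1}),X(t_k))},
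\]
with $a_k=1$ if the denominator is $0$ or $\infty$. Since $\ev_\WW[a_k\mid\mG_{t_{k-1}}]=1$, there is a law $\DD^N$ having density $a_1\cdots a_k$ with respect to $\WW$ on each $\mG_{t_k}$.

\begin{thm}\label{main2}
Let $Q\intw{L}P$, let Assumptions \ref{asmp1} and \ref{asmp2} hold, and let $\nu$ be arbitrary. Then $\mE$ is a $\WW$-martingale, and the law $\GG$ with density $\mE(t)$ on each $\mG_t$ is a homogeneous intertwining started from $\nu$. Under $\GG$, the process $M-\int_0^\cdot\rho\,v\,\dd s$ is a $(\mG_t)$-local martingale. Moreover,
\[
\lim_{N\to\infty}d_T(\DD^N,\GG)=0\qquad\text{for every }T<\infty .
\]
\end{thm}

In particular, the diffusion \eqref{Zgen} never explodes from a linked initial law, and it is an intertwining without any Feller or core hypothesis on $Z$. Remark \ref{rmk:bps} gives the details of the comparison with \cite{BPS}.

For an illustration, let $X$ and $Y$ be real Brownian motions and take the traveling wave $\Lambda(y,x)=\phi(x-y)$. Assumption \ref{asmp2} holds for every probability density $\phi$ with $\sqrt\phi\in H^1(\rr)$. The compactly supported choice $\phi(r)=\frac2\pi\cos^2(r)\one_{\{|r|<\pi/2\}}$ leads to
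\[
\dd Z_1=\dd\beta_1,\qquad \dd Z_2=\dd\beta_2+2\tan(Z_1-Z_2)\,\dd t,
\]
with independent Brownian motions $\beta_1$, $\beta_2$.

In interlacing models $\Lambda$ may jump or blow up at the boundary of its support. Our third theorem imposes no condition there. Call an open set $U\times O\subset\mX\times\mY$ a \emph{regular rectangle} if $\psi$ is Lipschitz from $O$ to $L^2(U,m)$.

\begin{thm}\label{main3}
Let $Q\intw{L}P$ and let Assumption \ref{asmp1} hold. Suppose that
\begin{enumerate}[(a)]
\item there are $\sigma$-finite measures $m_1,m_2$ with $P_t(x,\cdot)\ll m_1$ and $Q_t(y,\cdot)\ll m_2$ for all $t>0$, $x$ and $y$;
\item for every $y$ and $L(y,\cdot)$-almost every $x$, the point $(x,y)$ lies in a regular rectangle.
\end{enumerate}
Then, for every $\nu$, there is a homogeneous intertwining started from $\nu$.
\end{thm}

The remaining sections are arranged as follows.
\begin{enumerate}[(i)]
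\item The next subsection describes earlier work and the origin of the ideas we use.
\item Section \ref{sec:proofs} proves a selection theorem and then Theorems \ref{main1}--\ref{main3}.
\item Section \ref{sec:further} treats hierarchies of links and martingales with given marginals.
\item Section \ref{sec:exm} contains examples.
\item The appendix proves an inequality for Hellinger distances.
\end{enumerate}

\subsection{A short account of earlier work}
Rogers and Pitman \cite{RP} showed how an intertwining relation makes a function of a given Markov process Markovian. Their induction is used in Step 3 of the proof of Theorem \ref{main1}. The problem of constructing the joint process was solved for chains in discrete time by Diaconis and Fill \cite{DF}, and for chains in continuous time by Fill \cite{Fi}. Kurtz and Swanson \cite{KS} couple a general Markov process with a finite chain.

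For diffusions, the closest work is \cite{BPS}, whose theorem on reflected processes was extended by Sun \cite{Su}. Other constructions concern particular families of links. Fill and Lyzinski \cite{FL} and Miclo \cite{Mi} treat one-dimensional diffusions by passing to the limit in discrete approximations. Machida \cite{Ma} treats drifting Brownian motions, and Arnaudon, Coulibaly-Pasquier and Miclo \cite{ACM} treat set-valued duals on manifolds. Multilevel Dyson Brownian motions were built by Warren \cite{W} for $\beta=2$, and by Gorin and Shkolnikov \cite{GS} and Budway and Shkolnikov \cite{BS} for $\beta>2$.

In general the discrete couplings are tight, because their two marginals are fixed. The obstacle is that a weak limit of Markov processes need not be Markov. The same obstacle arises in Kellerer's theorem \cite{Ke} and in the work of Boubel and Juillet \cite{BJ}, where it is overcome through special properties of the real line. Pammer, Robinson and Schachermayer \cite{PRS} overcome it by Gaussian smoothing of the marginals. Pitcho \cite{Pi} constructs incompressible Markov flows when the singular times form a closed countable set. Krylov's selection method \cite{Kr} does not preserve prescribed marginals.

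Our selection theorem uses two classical devices. One is the passage to a minimal compact set under a separately continuous product, as in Ellis's lemma on idempotents \cite{El}. The other is the existence of points of weak-to-norm continuity (see \cite{Na}). The representation of the Girsanov density as a pathwise limit of the products $a_1\cdots a_k$ is an idea of the authors of \cite{BPS}. It appears in a passage left commented out in the arXiv source of that paper. Our estimate of the total variation distance follows Kabanov, Liptser and Shiryaev \cite{KLS}.

\section{A selection theorem and proofs of the main theorems}\label{sec:proofs}

Let $\mH_t$, $t\ge0$, be separable real Hilbert spaces. A \emph{system} is a family $\mK=(\mK_{s,t})_{0\le s\le t}$ in which each $\mK_{s,t}$ is a nonempty set of linear contractions from $\mH_s$ to $\mH_t$, compact in the weak operator topology, and
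\[
\mK_{t,t}=\{\mathrm{Id}\},\qquad \mK_{t,u}\,\mK_{s,t}\subset\mK_{s,u}\quad\text{for }s\le t\le u .
\]
On contractions the weak operator topology is metrizable, and composition is separately continuous for it. Each set $\mK_{s,t}g=\{Rg:R\in\mK_{s,t}\}$ is weakly compact. Diameters and distances always refer to the norm.

\begin{thm}\label{thm:select}
Let $\mK$ be a system such that
\begin{equation}\label{rc}
\lim_{t\downarrow s}\,\diam(\mK_{s,t}g)=0\qquad\text{for all }s\ge0,\ g\in\mH_s .
\end{equation}
Then there are $R_{s,t}\in\mK_{s,t}$ with $R_{t,u}R_{s,t}=R_{s,u}$ for all $s\le t\le u$.
\end{thm}

\noindent\textbf{Proof.} By compactness, the intersection of a totally ordered family of systems is a system. Condition \eqref{rc} passes to smaller systems. By Zorn's lemma we may therefore assume that $\mK$ is minimal under inclusion. We show that each $\mK_{s,t}$ is then a singleton, which proves the theorem.

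\step{1} Call $R\in\mK_{s,t}$ \emph{rigid} if every sequence in $\mK_{s,t}$ converging weakly to $R$ converges strongly. Rigid elements exist. Indeed, for each $g$ the function $R\mapsto\|Rg\|$ is lower semicontinuous on the compact metric space $\mK_{s,t}$, so its continuity points form a dense $G_\delta$. Choose a common continuity point for a countable dense set of vectors $g$. It is rigid, since weak convergence and convergence of norms imply norm convergence.

We let operators act coordinatewise on tuples in $\mH_s^d$, $d\ge1$. For $a<b$ and $\epsilon>0$, an \emph{$\epsilon$-chain} on $[a,b]$ consists of a closed well-ordered set $S\subset[a,b]$ containing $a$ and $b$, together with tuples $g_s\in\mH_s^d$, $s\in S$. Writing $s^+$ for the successor of $s\in S\setminus\{b\}$, we require:
\begin{enumerate}
\item[(C1)] $g_t\in\mK_{s,t}g_s$ for all $s<t$ in $S$;
\item[(C2)] $g_{s^+}=R_sg_s$ for some rigid $R_s\in\mK_{s,s^+}$;
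\item[(C3)] $\diam(\mK_{s,t}g_s)\le\epsilon$ for all $t\in[s,s^+]$.
\end{enumerate}
The set $S$ is countable. Concatenating two $\epsilon$-chains gives an $\epsilon$-chain, and so does deleting coordinates.

\step{2} \emph{Every $g_a\in\mH_a^d$ is the starting point of an $\epsilon$-chain on $[a,b]$.}

We use transfinite recursion. If $g_s$ has been chosen and $s<b$, use \eqref{rc} to pick $s^+\in(s,b]$ satisfying (C3), and define $g_{s^+}$ by (C2). At a limit stage, let $u$ be the supremum of the times chosen so far. For each such time $t$ pick any $V_t\in\mK_{t,u}$, and let $g_u$ be a weak cluster point of $V_tg_t$ as $t\uparrow u$. For $t\ge s$ we have $V_tg_t\in\mK_{s,u}g_s$. This set is weakly compact, so it contains $g_u$, and (C1) persists. There is no strictly increasing $\omega_1$-sequence of real numbers, so the recursion reaches $b$.

\step{3} \emph{If $R\in\mK_{a,b}$ is rigid, $g\in\mH_a$ and $\epsilon,\eta>0$, then some $\epsilon$-chain on $[a,b]$ starts at $g$ and ends within distance $\eta$ of $Rg$.}

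Fix $\epsilon$. For a tuple $g$, let $F_{a,b}(g)$ be the set of $V\in\mK_{a,b}$ such that an $\epsilon$-chain leads from $g$ to $Vg$. It is nonempty by Step 2 and (C1). Joining two tuples gives $F_{a,b}((g,\tilde g))\subset F_{a,b}(g)\cap F_{a,b}(\tilde g)$. Hence the intersection of weak closures
\[
\mK'_{a,b}=\bigcap_{d\ge1}\ \bigcap_{g\in\mH_a^d}\overline{F_{a,b}(g)}
\]
is nonempty and compact.

Let $a<b<c$ and $V\in F_{a,b}(g)$. Concatenation gives $F_{b,c}(Vg)\,V\subset F_{a,c}(g)$. Continuity in the left factor then gives $\mK'_{b,c}V\subset\overline{F_{a,c}(g)}$. Continuity in the right factor extends this to all $V\in\overline{F_{a,b}(g)}$. As $g$ is arbitrary, $\mK'_{b,c}\mK'_{a,b}\subset\mK'_{a,c}$.

Thus $\mK'$, completed by $\mK'_{t,t}=\{\mathrm{Id}\}$, is a system, and $\mK'=\mK$ by minimality. So $F_{a,b}(g)$ is weakly dense in $\mK_{a,b}$, and the claim follows from the rigidity of $R$.

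\step{4} From now on $d=1$. \emph{Given an $\epsilon$-chain $(S,g)$ on $[a,b]$ and $\tilde\epsilon,\eta>0$, there is an $\tilde\epsilon$-chain $(\tilde S,\tilde g)$ on $[a,b]$ with $\tilde S\supset S$, $\tilde g_a=g_a$ and $\|\tilde g_s-g_s\|\le\eta$ for all $s\in S$.}

Choose $\eta_s>0$, $s\in S$, with sum at most $\eta$. By recursion over $u\in S$ we extend the new chain to $[a,u]$ in such a way that
\begin{equation}\label{err}
\|\tilde g_u-g_u\|\le\sum_{s\in S,\,s<u}\eta_s .
\end{equation}
If $u=s^+$, Step 3 lets us append an $\tilde\epsilon$-chain on $[s,u]$ that starts at $\tilde g_s$ and ends within $\eta_s$ of $R_s\tilde g_s$. Since $R_s$ is a contraction and $R_sg_s=g_u$, we get \eqref{err}.

Suppose instead that $u$ is a limit of smaller elements $t$ of $S$. By (C1), choose $V_t\in\mK_{t,u}$ with $V_tg_t=g_u$. Let $\tilde g_u$ be a weak cluster point of $V_t\tilde g_t$ as $t\uparrow u$ in $S$. Property (C1) follows as in Step 2. The bound \eqref{err} follows from $\|V_t\tilde g_t-g_u\|\le\|\tilde g_t-g_t\|$ and the weak lower semicontinuity of the norm. The final set $\tilde S$ is closed and well-ordered, because it arises by inserting closed well-ordered sets into the gaps of $S$.

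\step{5} \emph{For $a<b$ and $g_a\in\mH_a$ there are $g_t\in\mH_t$, $t\in(a,b]$, with $g_t\in\mK_{s,t}g_s$ for all $a\le s\le t\le b$.}

Steps 2 and 4 provide $2^{-i}$-chains $(S_i,g^i)$ starting at $g_a$, with $S_i\subset S_{i+1}$ and $\|g^{i+1}_s-g^i_s\|\le2^{-i}$ on $S_i$. Let $r_i(t)=\max(S_i\cap[a,t])$. For $t\in[a,b]\setminus S_i$ choose any $g^i_t\in\mK_{r_i(t),t}\,g^i_{r_i(t)}$. Then
\begin{equation}\label{reach}
g^i_t\in\mK_{r,t}\,g^i_r\qquad\text{whenever }r\in S_i,\ r\le t\le b .
\end{equation}

Fix $t$ and let $r=r_i(t)$. By \eqref{reach}, $g^{i+1}_t=Vg^{i+1}_r$ for some $V\in\mK_{r,t}$. This vector is within $2^{-i}$ of $Vg^i_r$, which by (C3) is within $2^{-i}$ of $g^i_t$. Hence $g^i_t$ converges in norm to some $g_t$.

Now let $s<t$, $r=r_i(s)$ and $w=t\wedge r^+$, the successor being taken in $S_i$. For any $V\in\mK_{s,w}$, both $Vg^i_s$ and $g^i_w$ lie in $\mK_{r,w}g^i_r$, so they are within $2^{-i}$ of each other. Also $g^i_t\in\mK_{w,t}g^i_w$, either because $w=t$ or by \eqref{reach}. Therefore $\dist(g^i_t,\mK_{s,t}g^i_s)\le2^{-i}$. Letting $i\to\infty$ gives $\dist(g_t,\mK_{s,t}g_s)=0$, and $\mK_{s,t}g_s$ is closed.

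\step{6} Take $(g_t)$ as in Step 5. Put $\mK''_{s,t}=\{R\in\mK_{s,t}:Rg_s=g_t\}$ if $[s,t]\subset[a,b]$, and $\mK''_{s,t}=\mK_{s,t}$ otherwise. These sets are nonempty, compact and stable under composition. By minimality $\mK''=\mK$, so $\mK_{a,b}g_a=\{g_b\}$. Since $g_a$ was arbitrary, $\mK_{a,b}$ is a singleton. \ep

\medskip

\noindent\textbf{Notation.} We write $z=(x,y)$, $\nu_t=\nu Q_t$ and $\pi_t(\dd z)=\nu_t(\dd y)L(y,\dd x)$. The kernel $\bar L$ from $\mY$ to $\mX\times\mY$ is defined by $\bar LF(y)=\int F(x,y)L(y,\dd x)$, so that $\pi_t=\nu_t\bar L$.

\medskip

\noindent\textbf{Proof of Theorem \ref{main1}.} Suppose that there is an intertwining started from $\delta_y$. Taking expectations in (iv) and using (i) gives $LP_tf(y)=Q_tLf(y)$.

For the converse, fix $\nu$ and write $P_{s,t}=P_{t-s}$. With Section \ref{sec:further} in mind, we use only the following facts about $X$. It is a c\`adl\`ag Markov process with marginals $\nu_tL$ and transition kernels $P_{s,t}$, and for all $s\le t$,
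\begin{equation}\label{aeintw}
LP_{s,t}(y,\cdot)=Q_{t-s}L(y,\cdot)\qquad\text{for $\nu_s$-almost every }y .
\end{equation}

\step{1} Let $\mC_{s,t}$ be the set of laws $\gamma$ of pairs $(z,\tilde z)=(x,y,\tilde x,\tilde y)$ such that
\begin{align}
(x,y,\tilde x)&\ \text{ has law }\ \nu_s(\dd y)\,L(y,\dd x)\,P_{s,t}(x,\dd\tilde x),\label{Ca}\\
(y,\tilde y,\tilde x)&\ \text{ has law }\ \nu_s(\dd y)\,Q_{t-s}(y,\dd\tilde y)\,L(\tilde y,\dd\tilde x).\label{Cb}
\end{align}
By \eqref{aeintw}, these two laws have the same $(y,\tilde x)$-marginal. As in \cite{DF}, making $x$ and $\tilde y$ conditionally independent given $(y,\tilde x)$ produces an element of $\mC_{s,t}$. The set $\mC_{s,t}$ is weakly closed and consists of couplings of $\pi_s$ and $\pi_t$, so it is weakly compact.

Let $\mH_t=L^2(\pi_t)$. A coupling $\gamma$ of $\pi_s$ and $\pi_t$ determines, and is determined by, the contraction
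\[
\Theta_\gamma:\mH_s\to\mH_t,\qquad \Theta_\gamma F(\tilde z)=\ev_\gamma[F(z)\mid\tilde z].
\]
We have $\langle\Theta_\gamma F,G\rangle=\int F(z)G(\tilde z)\,\dd\gamma$, and bounded continuous functions are dense in each $\mH_t$. Hence $\gamma\mapsto\Theta_\gamma$ is continuous into the weak operator topology, and $\mK_{s,t}=\{\Theta_\gamma:\gamma\in\mC_{s,t}\}$ is compact.

\step{2} We verify the hypotheses of Theorem \ref{thm:select}. Let $\widehat Q_{s,t}g(Y(t))=\ev_{\qq_\nu}[g(Y(s))\mid Y(t)]$. For a coupling $\gamma$ of $\pi_s$ and $\pi_t$, conditions \eqref{Ca} and \eqref{Cb} are equivalent to
\begin{equation}\label{Cop}
\Theta_\gamma^*f=P_{s,t}f\qquad\text{and}\qquad\Theta_\gamma g=\widehat Q_{s,t}g
\end{equation}
for all bounded $f$ depending only on the $\mX$-coordinate and all bounded $g$ depending only on the $\mY$-coordinate.

If $\gamma\in\mC_{s,t}$ and $\gamma'\in\mC_{t,u}$, then $\Theta_{\gamma'}\Theta_\gamma=\Theta_{\gamma''}$, where $\gamma''$ is the law of the endpoints of the Markov chain with consecutive pair laws $\gamma$ and $\gamma'$. The Markov properties of $X$ and $Y$ give $P_{s,t}P_{t,u}f=P_{s,u}f$ and $\widehat Q_{t,u}\widehat Q_{s,t}g=\widehat Q_{s,u}g$ almost everywhere. So $\gamma''$ satisfies \eqref{Cop}. Clearly $\mK_{t,t}=\{\mathrm{Id}\}$, and thus $\mK$ is a system.

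Let $F$ be bounded and Lipschitz for the sum of the metrics $d_\mX$ and $d_\mY$. For every $\gamma\in\mC_{s,t}$, Jensen's inequality gives
\[
\begin{split}
\|\Theta_\gamma F-F\|_{\mH_t}^2&\le\int(F(z)-F(\tilde z))^2\,\dd\gamma\\
&\le C_F\big(\ev[d_\mX(X(s),X(t))\wedge1]+\ev[d_\mY(Y(s),Y(t))\wedge1]\big).
\end{split}
\]
The last expression does not depend on $\gamma$, and it tends to $0$ as $t\downarrow s$ by right-continuity. Such $F$ are dense in $\mH_s$, so \eqref{rc} holds.

\step{3} Theorem \ref{thm:select} yields $\gamma_{s,t}\in\mC_{s,t}$ satisfying the Chapman--Kolmogorov equations. By Kolmogorov's extension theorem there is a Markov process $Z$ with these pair laws. Condition \eqref{Ca} gives (iii), and hence the finite-dimensional distributions of $Z_1$.

Let $t_0<\dots<t_k$ and let $g_0,\dots,g_k$ be bounded functions on $\mY$. The Markov property of $Z$, the second identity in \eqref{Cop}, and induction on $k$ show that
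\[
\ev\Big[\prod_{i=0}^kg_i(Z_2(t_i))\,\Big|\,Z(t_k)\Big]=\varphi_k(Z_2(t_k)),
\]
where $\varphi_0=g_0$ and $\varphi_k=g_k\,\widehat Q_{t_{k-1},t_k}\varphi_{k-1}$. The same recursion computes the conditional expectation of $\prod_ig_i(Y(t_i))$ given $Y(t_k)$ under $\qq_\nu$. Since $Z(t_k)$ has law $\pi_{t_k}$, it follows that
\[
\ev\Big[f(Z_1(t_k))\prod_{i=0}^kg_i(Z_2(t_i))\Big]=\ev_{\qq_\nu}\Big[Lf(Y(t_k))\prod_{i=0}^kg_i(Y(t_i))\Big].
\]
The choice $f=1$ identifies the finite-dimensional distributions of $Z_2$. General $f$ and a monotone class argument then give (iv).

Each component of $Z$ has the finite-dimensional distributions of a c\`adl\`ag process. Taking right limits along the rationals therefore gives a c\`adl\`ag modification, and this modification satisfies (i)--(iv). \ep

\medskip

Theorems \ref{main2} and \ref{main3} share the following lemma. We write $\|\cdot\|_K$ for the norm of $L^2(K,m)$, and sums run over $k\ge1$ with $t_k\le T$.

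\begin{lemma}\label{lem:DF}
Let $Q\intw{L}P$ and let Assumption \ref{asmp1} hold.
\begin{enumerate}[(a)]
\item Under $\DD^N$, the processes $X$ and $Y$ have laws $\pp_{\nu L}$ and $\qq_\nu$, and the conditional law of $X(t_k)$ given $\mF^Y_{t_k}$ is $L(Y(t_k),\cdot)$.
\item Let $b_k(x)\ge0$ be jointly measurable in $x$ and the path of $Y$ up to $t_k$, with $\ev_{\qq_\nu}[b_k(x)\mid\mF^Y_{t_{k-1}}]=1$ for each $x$. Put
\[
h_k=\tfrac12\,\ev_\WW\Big[\big(\sqrt{a_k}-\sqrt{b_k(X(t_k))}\big)^2\,\Big|\,\mG_{t_{k-1}}\Big].
\]
Then, for every Borel $K\subset\mX$ and every $(\mF^Y_t)$-stopping time $\sigma$,
\begin{equation}\label{hell}
\begin{split}
&\ev_{\DD^N}\sum_kh_k\one_{\{X(t_k)\in K,\,\sigma>t_{k-1}\}}\le 8\,\qq_\nu(0<\sigma<T)\\
&\qquad+4\,\ev_{\qq_\nu}\sum_k\one_{\{\sigma>t_{k-1}\}}\big\|\psi(Y(t_k\wedge\sigma))-\psi(Y(t_{k-1}))\sqrt{b_k}\big\|_K^2 .
\end{split}
\end{equation}
\end{enumerate}
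\end{lemma}

\noindent\textbf{Proof.} (a) The law of $X$ is correct because $\DD^N=\WW$ on $\mG_0$. We prove the other assertions on $[0,t_k]$ by induction, the case $k=0$ being clear.

The density $a_1\cdots a_{k-1}$ depends only on the paths up to $t_{k-1}$. Given these paths, $X(t_k)$ therefore has law $P_\epsilon(X(t_{k-1}),\cdot)$. By the induction hypothesis and $LP_\epsilon=Q_\epsilon L$,
\begin{equation}\label{predict}
\DD^N\big(X(t_k)\in\dd x\mid\mF^Y_{t_{k-1}}\big)=\Lambda_\epsilon(Y(t_{k-1}),x)\,m(\dd x).
\end{equation}
Now multiply by $a_k$. Given $\mF^Y_{t_{k-1}}$, and with $y=Y(t_{k-1})$, the joint law of the next piece $\omega$ of the path of $Y$ and of $X(t_k)$ is
\[
\qq_y(\dd\omega)\,\Lambda(\omega(\epsilon),x)\one_{\{0<\Lambda_\epsilon(y,x)<\infty\}}\,m(\dd x).
\]
This measure has mass one both with and without the indicator, so the indicator can be dropped. The induction is complete.

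(b) Fix $x$ and put $\psi_k=\sqrt{\Lambda(Y(t_k),x)}$ and $\lambda=\sqrt{\Lambda_\epsilon(Y(t_{k-1}),x)}$. Let $\|\cdot\|$ be the conditional $L^2(\qq_\nu)$ norm given $\mF^Y_{t_{k-1}}$. Then $\lambda=\|\psi_k\|$ and $\psi_{k-1}=\|\psi_{k-1}\sqrt{b_k}\|$. Two applications of the triangle inequality give
\[
\|\psi_k-\lambda\sqrt{b_k}\|\le\|\psi_k-\psi_{k-1}\sqrt{b_k}\|+|\lambda-\psi_{k-1}|\le2\|\psi_k-\psi_{k-1}\sqrt{b_k}\|.
\]
When $X(t_k)=x$ and $0<\lambda<\infty$, we have $2\lambda^2h_k=\|\psi_k-\lambda\sqrt{b_k}\|^2$. By \eqref{predict}, the $k$th term on the left of \eqref{hell} is thus at most
\[
2\,\ev_{\qq_\nu}\one_{\{\sigma>t_{k-1}\}}\big\|\psi(Y(t_k))-\psi(Y(t_{k-1}))\sqrt{b_k}\big\|_K^2 .
\]
The values of $\psi$ are nonnegative unit vectors of $L^2(m)$, so $\|\psi(Y(t_k))-\psi(Y(t_k\wedge\sigma))\|_K^2\le2\cdot\one_{\{\sigma<t_k\}}$. Summing over $k$ gives \eqref{hell}. \ep

\medskip

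For a compact set $B\subset\mY$ and $j>0$, let $\sigma(B,j)$ be the first time at which $Y$ is outside the interior $B^\circ$ of $B$ relative to $\mY$, or the total variation of $A$ reaches $j$.

\medskip

\noindent\textbf{Proof of Theorem \ref{main2}.} The point is that the marginals of $\DD^N$ do not depend on $N$, so that we can localize uniformly in $N$.

\step{1} Fix an integer $T\ge1$ and $\eta\in(0,1)$. By tightness of $\pp_{\nu L}$, choose a compact $K$ that contains $X([0,T])$ with probability at least $1-\eta$. Choose $\sigma=\sigma(B,j)$ with $\qq_\nu(\sigma\le T)\le\eta$, and let $c$ bound the operator norm of $\rho$ on $B$. By Assumption \ref{asmp2}, $v$ is square integrable on $K\times B$ with respect to $\int_0^T\pi_t\,\dd t$. So there is a bounded continuous $u:\mY\times\mX\to\rr^n$ with
\begin{equation}\label{uv}
c\int_0^T\!\!\int_{K\times B}|v-u|^2\,\dd\pi_t\,\dd t\le\eta .
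\end{equation}

Let $\Delta Y,\Delta M,\Delta A$ be the increments over $[t_{k-1},t_k]$ of the processes stopped at $\sigma$, and let $y=Y(t_{k-1})$. Let $b_k(x)$ be the stochastic exponential over this interval of the stopped martingale $u(y,x)'M(\cdot\wedge\sigma)$. On $\{\sigma>t_{k-1}\}$, with $u$ and $v$ evaluated at $(y,\cdot)$, write
\[
\begin{split}
\psi(y+\Delta Y)-\psi(y)\sqrt{b_k}
={}&\big[\psi(y+\Delta Y)-\psi(y)-\tfrac12\psi(y)v'\Delta Y\big]+\tfrac12\psi(y)v'\Delta A\\
&+\psi(y)\big[1+\tfrac12u'\Delta M-\sqrt{b_k}\big]+\tfrac12\psi(y)(v-u)'\Delta M .
\end{split}
\]
We estimate $\ev_{\qq_\nu}\sum_k\one_{\{\sigma>t_{k-1}\}}\|\cdot\|_K^2$ for each of the four terms as $N\to\infty$.

The squared norm of the first term is at most $\kappa(|\Delta Y|)|\Delta Y|^2$, where $\kappa$ is bounded and $\kappa(0+)=0$. The sum $\sum_k|\Delta Y|^2$ is bounded in $L^2$, and $\max_k|\Delta Y|\to0$. So this contribution vanishes.

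The second term contributes at most a constant times $j\,\ev\max_k|\Delta A|$, which tends to $0$ by bounded convergence.

For the third, $\xi=u'\Delta M$ is the increment of a continuous martingale with quadratic variation at most $C\epsilon$, and $|1+\xi/2-\sqrt{b_k}|\le C(\xi^2+\epsilon)e^{|\xi|}$. The conditional second moment of this quantity is $O(\epsilon^2)$ uniformly in $x$. The contribution is therefore $O(\epsilon)$.

The fourth term contributes at most $\frac c4\sum_k\epsilon\,\ev\,\Phi(Y(t_{k-1}))$, where $\Phi(y)=\one_B(y)\|\psi(y)(v-u)(y,\cdot)\|_K^2$. The maps $y\mapsto\psi v$ and $y\mapsto\psi u$ are continuous into $L^2(K,m)$, so $\Phi$ is bounded and upper semicontinuous. By the reverse Fatou lemma and \eqref{uv}, the upper limit of this contribution is at most $\eta/4$.

By Minkowski's inequality, the right-hand side of \eqref{hell} has upper limit at most $9\eta$. Lemma \ref{lem:DF}(a) and Markov's inequality now give
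\[
\limsup_{N}\DD^N\Big(\sum_kh_k>\sqrt\eta\Big)\le2\eta+9\sqrt\eta .
\]

\step{2} The product $\prod_kb_k(X(t_k))$ is the stochastic exponential of the integral, against $M(\cdot\wedge\sigma)$, of a bounded $(\mG_t)$-predictable step process. By right-continuity, this step process converges pointwise to $u(Y,X)$. Hence the product converges in $\WW$-probability to
\[
G_\eta=\exp\Big(\int_0^{T\wedge\sigma}u'\,\dd M-\frac12\int_0^{T\wedge\sigma}u'\rho\,u\,\dd s\Big).
\]
All these variables have mean one, so the convergence holds in $L^1(\WW)$. Lemma \ref{lem:hell} of the appendix, with $\delta=\sqrt\eta$, yields
\begin{equation}\label{cauchy}
\limsup_Nd_T(\DD^N,G_\eta\WW)\le14\,\eta^{1/4}.
\end{equation}
Since $\eta$ and $T$ are arbitrary, $\DD^N$ converges in every $d_T$ to some law $\GG$. Let $D$ be the density of $\GG$ on $\mG_T$. By \eqref{cauchy}, $G_\eta\to D$ in $L^1(\WW)$ as $\eta\to0$.

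\step{3} By Lemma \ref{lem:DF}(a), $\GG$ satisfies (i), and it satisfies (iv) at dyadic times. Let $t$ be arbitrary, let $\zeta$ be bounded and $\mF^Y_t$-measurable, and let $f$ be bounded and continuous. For dyadic $r>t$,
\[
\ev_\GG[\zeta f(X(r))]=\ev_\GG[\zeta\,Q_{r-t}Lf(Y(t))]=\ev_\GG[\zeta\,LP_{r-t}f(Y(t))].
\]
Letting $r\downarrow t$ proves (iv) at time $t$. In particular, $(X(t),Y(t))$ has law $\pi_t$ under $\GG$.

\step{4} We identify $D$. Let $w_\eta=v-u\one_{[0,\sigma]}$ along the path, and let $J_\eta=\int_0^Tw_\eta'\rho\,w_\eta\,\dd s$. The event $\{\sigma>T,\ X([0,T])\subset K\}$ has $\GG$-probability at least $1-2\eta$. By Step 3 and \eqref{uv}, the $\GG$-integral of $J_\eta$ over this event is at most $\eta$. So $J_\eta\to0$ in $\GG$-probability, and $I(T)<\infty$ holds $\GG$-almost surely.

On $\{D>0\}$ the measures $\GG$ and $\WW$ are equivalent, so $J_\eta\to0$ in $\WW$-measure on that set. A continuous local martingale $U$ starting at $0$ satisfies
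\[
\WW\big(|U(T)|>\alpha,\ \langle U\rangle(T)\le\beta\big)\le\beta/\alpha^2 .
\]
Apply this to $\int w_\eta'\,\dd M$ stopped at $\tau_l=\inf\{t:I(t)\ge l\}$, and let $l\to\infty$. We find that $G_\eta\to\mE(T)$ in $\WW$-measure on $\{D>0\}$. Thus $D=\mE(T)$ there.

Stopping at $\tau_l$ and using Fatou's lemma shows that $\mE$ is a supermartingale. Since $\mE(T)\ge D$ and $\ev_\WW D=1$, we conclude that $\mE(T)=D$ almost surely. So $\mE$ has constant mean and is a martingale. The statement about $M$ is Girsanov's theorem.

\step{5} On $\mG_s$, which contains the whole path of $X$, the density $\mE(s)$ depends only on the paths up to time $s$. Therefore (iii) passes from $\WW$ to $\GG$.

Finally, $M$ is an additive functional, so $\mE$ is a multiplicative functional of the product process. It has a version that is valid for all starting points (see \cite{CJPS}). Define
\[
R_tF(x,y)=\ev_{\pp_x\otimes\qq_y}\big[\mE(t)F(X(t),Y(t))\big].
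\]
With $Z=(X,Y)$, the Markov property under $\WW$ gives $\ev_\WW[\mE(s+t)F(Z(s+t))\mid\mF_s]=\mE(s)R_tF(Z(s))$. This proves (ii) and homogeneity. \ep

\begin{rmk}\label{rmk:bps}
Consider the setting of \cite[Theorem 1]{BPS}, including the joint continuity of $\Lambda$ and $\nabla_y\Lambda$ that is used in Section 2 of that paper. Our two assumptions then hold. The wave equation implies $Q\intw{L}P$ without reference to $Z$, by the following computation from the proof of \cite[Theorem 4]{BPS}. For compactly supported $f$ in the domain of $\mA^X$, Fubini's theorem and the wave equation give
\[
Q_tLf-Lf=\int_0^tQ_sL\mA^Xf\,\dd s .
\]
Such $f$ form a core for $\mA^X$, so $\mA^YL=L\mA^X$ on the domain of $\mA^X$. Hence $s\mapsto Q_sLP_{t-s}f$ is constant.

Theorem \ref{main2} now shows that the stochastic differential equation with generator \eqref{Zgen} has a global weak solution started from $\pi_0$, and that this solution is an intertwining. The convergence of $\DD^N$ is a finite-time counterpart of the infinitesimal Bayes' condition in \cite{BPS}.
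\end{rmk}

\noindent\textbf{Proof of Theorem \ref{main3}.}

\step{1} We claim that, for any initial law $\nu$,
\begin{equation}\label{short}
\lim_{T\downarrow0}\,\limsup_{N}\,d_T(\DD^N,\WW)=0,
\end{equation}
where $T$ runs through dyadic numbers. Let $U\times O$ be a regular rectangle, let $B\subset O$ be compact, and let $\sigma=\sigma(B,1)$. Apply \eqref{hell} with $K=U$ and $b_k=1$. By the Lipschitz property, its last term is at most a constant times $\ev\sum_k|\Delta Y|^2$. So the upper limit of its right-hand side is at most $8\,\qq_\nu(0<\sigma<T)+CT$, which tends to $0$ with $T$.

Consider the event that $X$ starts in $U$ and leaves it by time $T$, and the event $\{0<\sigma\le T\}$. By Lemma \ref{lem:DF}(a), their $\DD^N$-probabilities do not depend on $N$, and they tend to $0$ with $T$. Hence, for every $\delta>0$,
\[
\lim_{T\downarrow0}\,\limsup_N\,\DD^N\Big((X(0),Y(0))\in U\times B^\circ,\ \sum_kh_k>\delta\Big)=0 .
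\]
By hypothesis (b), countably many sets $U\times B^\circ$ cover a set of full $\pi_0$-measure. We may therefore drop the restriction on the starting point. Lemma \ref{lem:hell} then gives \eqref{short}.

\step{2} We may assume that $m_2$ is a probability measure. Put $\bar\nu=(\nu+m_2)/2$ and $\bar\pi=\bar\nu\bar L$, and use the scheme started from $\bar\nu$. Under $\DD^N$, the values at grid times form a Markov chain with kernel
\[
S_N(z,\dd\tilde z)=P_\epsilon(x,\dd\tilde x)\,Q_\epsilon(y,\dd\tilde y)\,\frac{\Lambda(\tilde y,\tilde x)}{\Lambda_\epsilon(y,\tilde x)},
\]
with the same convention for the ratio as before. We have $S_Nf=P_\epsilon f$ for functions of $x$, and $\bar LS_N=Q_\epsilon\bar L$ by Lemma \ref{lem:DF}(a). Set $R^N_t=S_N^{\lceil 2^Nt\rceil}$.

\smallskip\noindent\textbf{Claim:} For $t>0$ and Borel $F$ with $|F|\le1$, the sequence $(R^N_tF)_N$ is relatively compact in $L^1(\bar\pi)$.

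\smallskip
Take a dyadic $T\in(0,t)$. For large $N$ we have $R^N_tF=R^N_TG_N$ with $|G_N|\le1$, and
\[
\|R^N_TG_N-(P_T\otimes Q_T)G_N\|_{L^1(\bar\pi)}\le2\,d_T(\DD^N,\WW).
\]
By hypothesis (a), $P_T\otimes Q_T$ maps weak$^*$ convergent sequences in the unit ball of $L^\infty(m_1\otimes m_2)$ to pointwise convergent bounded sequences. The image of that ball is therefore compact in $L^1(\bar\pi)$. Together with \eqref{short}, this shows that $(R^N_tF)_N$ is totally bounded.

\step{3} The operators $\mu\mapsto\mu Q_t$ form a weakly measurable semigroup on the separable space $L^1(m_2)$. Such a semigroup is strongly continuous on $(0,\infty)$, by Pettis's theorem and \cite[Theorem 10.2.3]{HP}. So $t\mapsto Q_t(y,\cdot)$ is continuous in total variation for $t>0$. It follows that $\bar\pi R^N_t\to\bar\nu Q_t\bar L$ in total variation, and the limit is absolutely continuous with respect to $\bar\pi$. Consequently, for uniformly bounded $G_N$,
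\begin{equation}\label{ui}
G_N\to0\ \text{ in }L^1(\bar\pi)\quad\Longrightarrow\quad R^N_tG_N\to0\ \text{ in }L^1(\bar\pi),
\end{equation}
and the same holds for limits along a free ultrafilter.

Fix such an ultrafilter. For $t>0$ let $R_tF$ be the $L^1(\bar\pi)$-limit of $R^N_tF$ along it, which exists by the Claim. The map $R_t$ is linear and positive, $R_t1=1$, and $\bar\pi(R_tF)=\bar\nu Q_t\bar LF$. So $R_t$ is continuous under bounded monotone limits, and it is represented by a stochastic kernel. Put $R_0=\mathrm{Id}$.

By \eqref{ui}, $R_sR_tF$ is the limit of $R^N_sR^N_tF$. The latter equals $R^N_{s+t}F$ or $R^N_{s+t}S_NF$. For bounded Lipschitz $F$ we have $S_NF\to F$ in $L^1(\bar\pi)$, by Lemma \ref{lem:DF}(a) and right-continuity at time $0$. Using \eqref{ui} again, we get $R_sR_t=R_{s+t}$ at $\bar\pi$-almost every point.

Passing to the limit in the identities for $S_N$ gives $R_tf=P_tf$ almost everywhere for bounded continuous functions $f$ of $x$, and $\bar LR_t=Q_t\bar L$ at $\bar\nu$-almost every point. Now $\nu_s\ll\bar\nu$ for every $s\ge0$. So the laws $\pi_s(\dd z)R_{t-s}(z,\dd\tilde z)$ belong to $\mC_{s,t}$ and satisfy the Chapman--Kolmogorov equations. Step 3 of the proof of Theorem \ref{main1} turns them into a homogeneous intertwining. \ep

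\section{On further consequences of the selection theorem}\label{sec:further}

\noindent\textbf{Hierarchies of links.} The next result extends the existence statement of \cite[Theorem 5]{BPS} to arbitrary links.

\begin{thm}\label{thm:multi}
Let $P^1,\dots,P^r$ be the semigroups of c\`adl\`ag Markov processes on Polish spaces, with $P^{k+1}\intw{L^k}P^k$ for $k<r$. Let $\nu^r$ be any initial law, and put $\nu^k=\nu^{k+1}L^k$. Then there is a c\`adl\`ag process $(X^1,\dots,X^r)$ such that, for every $k$:
\begin{enumerate}[(a)]
\item $(X^1,\dots,X^k)$ is a Markov process, possibly time-inhomogeneous;
\item $X^k$ is Markov in its own filtration, with semigroup $P^k$ and initial law $\nu^k$;
\item given $X^k(s)$, $s\le t$, the variables $X^{k-1}(t),\dots,X^1(t)$ are distributed as successive samples from $L^{k-1},\dots,L^1$, starting from $X^k(t)$.
\end{enumerate}
\end{thm}

\noindent\textbf{Proof.} Let $\Gamma^k$ be the kernel that keeps $x^k$ and samples the lower levels as in (c), and let $\nu^k_s=\nu^kP^k_s$. We construct the first $k$ levels by induction, with the additional property that their transition kernels satisfy
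\begin{equation}\label{ind}
\Gamma^kR^k_{s,t}=P^k_{t-s}\Gamma^k\qquad\nu^k_s\text{-almost everywhere}.
\end{equation}
For $k=1$ there is nothing to prove. Given $k$ levels, set $L=L^k\Gamma^k$. Since $\nu^{k+1}_sL^k=\nu^k_s$, equation \eqref{ind} gives
\[
LR^k_{s,t}=L^kP^k_{t-s}\Gamma^k=P^{k+1}_{t-s}L\qquad\nu^{k+1}_s\text{-almost everywhere}.
\]
This is \eqref{aeintw} for $X=(X^1,\dots,X^k)$ and $Q=P^{k+1}$. The proof of Theorem \ref{main1} therefore adds a level without changing the law of the first $k$. Condition \eqref{Cb} for the new process is \eqref{ind} for $k+1$. \ep

\medskip

\noindent\textbf{Martingales with given marginals.} The extension of Kellerer's theorem \cite{Ke} to $\rr^d$ is posed as an open question in \cite{BJ}. Theorem \ref{thm:select} answers it for right-continuous marginals, with the Markov property understood as in that paper.

\begin{cor}
Let $(\mu_t)_{t\ge0}$ be probability measures on $\rr^d$ with finite first moments, weakly right-continuous and increasing in convex order. Then there is a martingale $\xi$ with these marginals that is Markov with respect to $\sigma(\xi(s):s\le t)$, $t\ge0$.
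\end{cor}

\noindent\textbf{Proof.} Let $\mC_{s,t}$ be the set of martingale couplings of $\mu_s$ and $\mu_t$. It is nonempty by Strassen's theorem \cite{St}, weakly compact, and stable under composition. The operators $\Theta_\gamma$ thus form a system on the spaces $L^2(\mu_t)$.

Let $t_i\downarrow s$ and $\gamma_i\in\mC_{s,t_i}$. The $\mu_{t_i}$ are dominated by $\mu_{t_1}$ in convex order, so they are uniformly integrable. Every limit point of $(\gamma_i)$ is therefore a martingale coupling of $\mu_s$ with itself. By the strict Jensen inequality for $\sqrt{1+|x|^2}$, it is the identity coupling. Hence $\int(F(z)-F(\tilde z))^2\,\dd\gamma_i\to0$ for bounded continuous $F$, which gives \eqref{rc}. Now apply Theorem \ref{thm:select} and Kolmogorov's extension theorem. \ep

\medskip

The nonexistence results of \cite{PRS} use the right-continuous augmented filtration, so they do not conflict with this corollary.

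\section{On some examples}\label{sec:exm}

\begin{exm}[Multilevel Dyson Brownian motion for all $\beta$]
For $\beta>0$, let $P^k$ be the semigroup of the solution of
\[
\dd X_i=\frac\beta2\sum_{j\ne i}\frac{\dd t}{X_i-X_j}+\dd B_i,\qquad 1\le i\le k,
\]
in the closed Weyl chamber. Let $L^k$ be the Dixon--Anderson kernel. For $y_1<\dots<y_{k+1}$, its density on $\{y_1<x_1<y_2<\dots<x_k<y_{k+1}\}$ is proportional to
\[
\prod_{i<j}(x_j-x_i)\,\prod_{i,j}|x_i-y_j|^{\beta/2-1}\,\prod_{i<j}(y_j-y_i)^{1-\beta},
\]
and it extends to the boundary by weak continuity. Ramanan and Shkolnikov \cite[Theorem 1.1 and Remark 1.2]{RS} proved that $P^{k+1}\intw{L^k}P^k$ for every $\beta>0$.

Theorem \ref{thm:multi} thus gives a continuous Markov process on the Gelfand--Tsetlin cone, for every $\beta>0$ and every initial law of the top level. Each level is a $\beta$-Dyson Brownian motion, and the fixed-time laws have the Dixon--Anderson Gibbs property. For $\beta\ge2$, such processes are described by stochastic equations in \cite{W,GS,BS}. For $\beta<2$ we know of no earlier construction with the Markov property, although we obtain no equation for ours.

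For two consecutive levels and $\beta\ge1$, the coupling can be taken homogeneous when the top level starts in the open chamber. Indeed, both diffusions then stay in their open chambers and have transition densities. The link is smooth on the strictly interlacing configurations, so Theorem \ref{main3} applies.
\end{exm}

\begin{exm}[A link with no Feller coupling]\label{exm:feller}
Let $X$ and $Y$ be planar Brownian motions and let $L(y,\cdot)=\frac12(\delta_y+\delta_{-y})$. By symmetry $Q\intw{L}P$, and $L$ maps $C_0(\rr^2)$ into itself.

Let $Z$ be any intertwining started from $\delta_0$. By (iv) and path continuity, almost surely $Z_1(t)=\pm Z_2(t)$ for all $t$. The process $Z_2$ does not return to the origin, so the sign is constant on $(0,\infty)$. By (iv), this sign is a fair coin. It is measurable with respect to $\bigcap_{t>0}\mF_t$, while $Z(0)$ is deterministic.

Blumenthal's zero-one law therefore fails for $Z$. So $Z$ is not Feller, and the filtration in Definition \ref{idef}(ii) cannot be replaced by its right-continuous version in Theorem \ref{main1}. A similar branching at time zero underlies the counterexamples in \cite{PRS}.
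\end{exm}

\appendix
\section{An inequality for Hellinger distances}

The following is a discrete-time form of an estimate from \cite{KLS}. Here $d(\mu,\mu')=\sup_E|\mu(E)-\mu'(E)|$.

\begin{lemma}\label{lem:hell}
Let $(\mathcal B_k)_{0\le k\le r}$ be a filtration on a probability space with measure $\WW$. Let $a_k,b_k\ge0$ be $\mathcal B_k$-measurable, with conditional mean one given $\mathcal B_{k-1}$. Put
\[
\mu=\Big(\prod_ka_k\Big)\WW,\qquad\mu'=\Big(\prod_kb_k\Big)\WW,\qquad h_k=\tfrac12\ev\big[(\sqrt{a_k}-\sqrt{b_k})^2\mid\mathcal B_{k-1}\big].
\]
Then, for $0<\delta<1$,
\[
d(\mu,\mu')\le2\sqrt{2\delta}+\mu\Big(\sum_kh_k>\delta\Big).
\]
\end{lemma}

\noindent\textbf{Proof.} The event $E_k=\{h_1+\dots+h_k\le\delta\}$ belongs to $\mathcal B_{k-1}$. Let $c_k=b_k$ on $E_k$ and $c_k=a_k$ otherwise. Then $\mu''=(\prod_kc_k)\WW$ is a probability measure, and $\ev[\sqrt{a_kc_k}\mid\mathcal B_{k-1}]=1-h_k\one_{E_k}$. Consequently,
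\[
\ev\prod_k\frac{\sqrt{a_kc_k}}{1-h_k\one_{E_k}}=1 .
\]
The product of the denominators is at least $1-\delta$, so $\ev\prod_k\sqrt{a_kc_k}\ge1-\delta$. By the Cauchy--Schwarz inequality, $d(\mu,\mu'')\le\sqrt{1-(1-\delta)^2}\le\sqrt{2\delta}$.

The measures $\mu'$ and $\mu''$ agree on $E_r$. Hence $d(\mu',\mu'')\le\mu''(E_r^c)\le\mu(E_r^c)+\sqrt{2\delta}$. The triangle inequality finishes the proof. \ep

\begin{thebibliography}{CJPS}

\bibitem[ACM]{ACM} M.~Arnaudon, K.~Coulibaly-Pasquier and L.~Miclo, \emph{Couplings of Brownian motions with set-valued dual processes on Riemannian manifolds}, J. \'Ec. polytech. Math. \textbf{11} (2024).

\bibitem[BJ]{BJ} C.~Boubel and N.~Juillet, \emph{The Markov-quantile process attached to a family of marginals}, arXiv:1804.10514.

\bibitem[BPS]{BPS} B.~Budway, S.~Pal and M.~Shkolnikov, \emph{Intertwining diffusions and wave equations}, arXiv:1306.0857.

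\bibitem[BS]{BS} B.~Budway and M.~Shkolnikov, \emph{Multilevel Dyson Brownian motions via the superposition principle}, arXiv:2403.10724.

\bibitem[CJPS]{CJPS} E.~\c{C}inlar, J.~Jacod, P.~Protter and M.~J.~Sharpe, \emph{Semimartingales and Markov processes}, Z. Wahrsch. Verw. Gebiete \textbf{54} (1980).

\bibitem[DF]{DF} P.~Diaconis and J.~A.~Fill, \emph{Strong stationary times via a new form of duality}, Ann. Probab. \textbf{18} (1990).

\bibitem[El]{El} R.~Ellis, \emph{Distal transformation groups}, Pacific J. Math. \textbf{8} (1958).

\bibitem[Fi]{Fi} J.~A.~Fill, \emph{Strong stationary duality for continuous-time Markov chains. Part I: Theory}, J. Theoret. Probab. \textbf{5} (1992).

\bibitem[FL]{FL} J.~A.~Fill and V.~Lyzinski, \emph{Strong stationary duality for diffusion processes}, J. Theoret. Probab. \textbf{29} (2016).

\bibitem[GS]{GS} V.~Gorin and M.~Shkolnikov, \emph{Multilevel Dyson Brownian motions via Jack polynomials}, arXiv:1401.5595.

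\bibitem[HP]{HP} E.~Hille and R.~S.~Phillips, \emph{Functional Analysis and Semi-Groups}, Amer. Math. Soc., 1957.

\bibitem[KLS]{KLS} Yu.~M.~Kabanov, R.~Sh.~Liptser and A.~N.~Shiryaev, \emph{On the variation distance for probability measures defined on a filtered space}, Probab. Theory Related Fields \textbf{71} (1986).

\bibitem[Ke]{Ke} H.~G.~Kellerer, \emph{Markov-Komposition und eine Anwendung auf Martingale}, Math. Ann. \textbf{198} (1972).

\bibitem[Kr]{Kr} N.~V.~Krylov, \emph{On the selection of a Markov process from a system of processes and the construction of quasi-diffusion processes}, Izv. Akad. Nauk SSSR Ser. Mat. \textbf{37} (1973).

\bibitem[KS]{KS} T.~G.~Kurtz and J.~Swanson, \emph{Finite Markov chains coupled to general Markov processes and an application to metastability I}, arXiv:1906.03212.

\bibitem[LC]{LC} L.~Le Cam, \emph{On the assumptions used to prove asymptotic normality of maximum likelihood estimates}, Ann. Math. Statist. \textbf{41} (1970).

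\bibitem[Ma]{Ma} M.~Machida, \emph{$\Lambda$-linked coupling for drifting Brownian motions}, arXiv:1908.07559.

\bibitem[Mi]{Mi} L.~Miclo, \emph{Strong stationary times for one-dimensional diffusions}, arXiv:1311.6442.

\bibitem[Na]{Na} I.~Namioka, \emph{Separate continuity and joint continuity}, Pacific J. Math. \textbf{51} (1974).

\bibitem[PRS]{PRS} G.~Pammer, B.~A.~Robinson and W.~Schachermayer, \emph{A regularized Kellerer theorem in arbitrary dimension}, arXiv:2210.13847.

\bibitem[Pi]{Pi} J.~Pitcho, \emph{On the unique Markovian selection of integral curves of a vector field singular over a countable set of times}, arXiv:2612.05812.

\bibitem[RS]{RS} K.~Ramanan and M.~Shkolnikov, \emph{Intertwinings of beta-Dyson Brownian motions of different dimensions}, arXiv:1608.01597.

\bibitem[RP]{RP} L.~C.~G.~Rogers and J.~W.~Pitman, \emph{Markov functions}, Ann. Probab. \textbf{9} (1981).

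\bibitem[St]{St} V.~Strassen, \emph{The existence of probability measures with given marginals}, Ann. Math. Statist. \textbf{36} (1965).

\bibitem[Su]{Su} Y.~Sun, \emph{Laguerre and Jacobi analogues of the Warren process}, arXiv:1610.01635.

\bibitem[W]{W} J.~Warren, \emph{Dyson's Brownian motions, intertwining and interlacing}, Electron. J. Probab. \textbf{12} (2007).

\end{thebibliography}

\end{document}
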